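# Spinning probes beyond AdS₃: elliptic motions, runaways and chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extremal curves of length plus total torsion, which describe spinning probes and compute holographic entanglement entropy in anomalous theories. They are known in AdS₃, where they are helices. We construct all timelike and spacelike extrema in spacelike, timelike and null warped AdS₃, for every value of the couplings. The generic extremum is not a helix: its squared curvature is an elliptic function and, for non-null warping, its embedding coordinates are ratios of powers of Weierstrass sigma functions. We classify the helices, and show that all extrema are complete if and only if the background obeys the null convergence condition. Finally, we prove that solvability does not extend to general homogeneous backgrounds. For every mass-to-spin ratio and either causal character, there are homogeneous metrics arbitrarily close to AdS₃ in which the motion is chaotic.

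## 1 Introduction

The subject of this paper is the family of curves $\gamma$ in a Lorentzian three-manifold which extremize

$$\mathcal F[\gamma]=\mathfrak m\,\ell(\gamma)+\mathfrak s\int_\gamma\tau ,\qquad \mathfrak s\neq0, \tag{1.1}$$

with $\ell$ the length and $\tau$ the extrinsic torsion. This functional replaces the Ryu–Takayanagi length in topologically massive gravity (TMG) [1]. Its extrema solve the Mathisson–Papapetrou–Dixon (MPD) equations with the Mathisson–Pirani (MP) condition [1, 2], whose physical meaning is explained in [3].

Fonda, Liska and Véliz-Osorio [2] showed that the extrema in maximally symmetric spaces have constant curvature and torsion, and constructed these helices in $\mathbb H_3$ and AdS₃. Related results for space forms appear in [4]. In [5] the authors of [2] turned to domain walls, where they found the curves numerically. The closing paragraph of [2] poses the problem for warped AdS₃, the family of TMG vacua underlying the warped black holes [6]. To our knowledge it has remained open. The closest exact results concern other equations: geodesics of warped AdS₃ [7], planar motion in the Gödel universe under the Tulczyjew condition [8], and magnetic curves on $SL(2,\mathbb R)$ [9].

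We obtain three results, each valid for timelike and spacelike probes and for all $\mathfrak m/\mathfrak s$.

1. We solve the initial value problem explicitly in every warped AdS₃, and determine which solutions are helices.
2. We show that all these solutions exist for all arc length exactly when $\mathrm{Ric}(n,n)\ge0$ for null $n$. Otherwise an open set of probes reaches infinity in finite arc length.
3. We prove that the motion has Smale horseshoes in suitable triaxially squashed metrics arbitrarily close to AdS₃.

Several of the tools are classical. We use Milnor's description of left-invariant metrics [10]. Adapting coordinates to the Noether charges follows the treatment of elastic curves in [11], and the sigma function formula is modelled on Klein's solution of the heavy top [12]. The proof of chaos uses Melnikov's method [13]; see [14] for integrability conditions for quadratic systems of a similar kind on $so(4)$.

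Section 2 casts the shape equations in vector form, and Section 3 specializes them to $SL(2,\mathbb R)$. Section 4 contains the solution in warped AdS₃ and its asymptotics. Section 5 establishes chaos.

## 2 Geometrical setup and shape equations

We work in signature $(-,+,+)$ and define the cross product by $\langle U\times V,Y\rangle=\mathrm{vol}(U,V,Y)$. Then

$$U\times(V\times Y)=\langle U,V\rangle Y-\langle U,Y\rangle V,\qquad \mathrm{vol}(U,V,Y)^2=-\det\mathrm{Gram}(U,V,Y). \tag{2.1}$$

Curves are parametrized by arc length $s$. The tangent $t$ has norm $\langle t,t\rangle=\chi=\pm1$, and $\mathcal D_s=\nabla_t$.

According to [1, 2], the extrema of (1.1) are the solutions of

$$\mathcal D_sp^\lambda=-\tfrac12R^\lambda{}_{\nu\rho\sigma}t^\nu\mathcal S^{\rho\sigma},\qquad \mathcal D_s\mathcal S^{\mu\nu}=p^\mu t^\nu-t^\mu p^\nu,\qquad \mathcal S^{\mu\nu}t_\nu=0,$$

with mass $\mathfrak m$ and spin $\mathfrak s$. The last condition means that $\frac12\epsilon_{\mu\nu\lambda}\mathcal S^{\mu\nu}=\mathfrak s\,t_\lambda$. In three dimensions the curvature operator is $\mathcal R(U,V)Y=-G(U\times V)\times Y$, with $G$ the Einstein tensor. Measuring $p$ in units of $\mathfrak s$, we obtain the shape equations in the form

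$$\mathcal D_st=p\times t,\qquad \mathcal D_sp=\mathrm{Ric}(t)\times t . \tag{2.2}$$

The constant $m=\langle p,t\rangle$ equals $\mathfrak m/\mathfrak s$ up to a sign set by orientation conventions. We treat all real $m$. The Frenet–Serret (FS) curvature is

$$k_{\rm FS}^2=\langle p\times t,p\times t\rangle=m^2-\chi\langle p,p\rangle . \tag{2.3}$$

One consequence of (2.2) is central to what follows. The derivative of $\langle p,p\rangle$ is $2\,\mathrm{vol}(\mathrm{Ric}(t),t,p)=-2\,\mathrm{Ric}(t,\mathcal D_st)$. Therefore

$$I=\langle p,p\rangle+\mathrm{Ric}(t,t)\qquad\text{obeys}\qquad \dot I=(\nabla_t\mathrm{Ric})(t,t). \tag{2.4}$$

Thus the probe has an additional conserved quantity whenever the Ricci tensor is a Killing tensor.

## 3 Extrema and spinning probes on $SL(2,\mathbb R)$

Give $SL(2,\mathbb R)$ a left-invariant Lorentzian metric. Solutions on the universal cover and its quotients follow by lifting and projecting. As in [10], the bracket can be written as

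$$[U,V]=N(U\times V),$$

with $N$ self-adjoint and invertible. Put $\mu=\frac12\operatorname{tr}N-N$. Every self-adjoint $M$ satisfies

$$MU\times V+U\times MV=(\operatorname{tr}M-M)(U\times V). \tag{3.1}$$

Taking $M=\mu$ shows that $\nabla_UV=\mu U\times V$ is the Levi-Civita connection on left-invariant fields. Its Ricci tensor is $\mathrm{Ric}=2N\mu-\operatorname{tr}(N\mu)$.

The form $B(U,V)=\langle U,N^{-1}V\rangle$ is invariant under conjugation, because $B([U,V],Y)=\mathrm{vol}(U,V,Y)$. For $2\times2$ matrices one has

$$UV+VU=\tfrac12\det N\;B(U,V),\qquad B([U,V],[U,V])=\det N\,\big(B(U,V)^2-B(U,U)B(V,V)\big). \tag{3.2}$$

We regard $\gamma(s)$ as a matrix, and $t$ and $p$ as elements of the Lie algebra. Equations (2.2) become

$$\dot\gamma=\gamma t,\qquad \dot t=(p-\mu t)\times t,\qquad \dot p=2N\mu t\times t-\mu t\times p . \tag{3.3}$$

By (3.1), $\mu\dot t=N(p-\mu t)\times t-p\times\mu t$. Hence $X=N(p+\mu t)$ satisfies $\dot X=[X,t]$, and

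$$J=\gamma X\gamma^{-1},\qquad C=B(X,X) \tag{3.4}$$

are constant. These are the Noether charges of left translations and their Casimir.

Since $(\nabla_t\mathrm{Ric})(t,t)=-2\,\mathrm{Ric}(\mu t\times t,t)$, equation (2.4) reads

$$\dot I=4\,\mathrm{vol}(t,Nt,N^2t). \tag{3.5}$$

The right side vanishes identically if and only if $N$ has no cyclic vector. This happens exactly when $N$ has an eigenspace of dimension at least two, that is, when

$$N=a+b\,\xi\otimes\xi,\qquad \langle\xi,\xi\rangle=\eta\in\{1,-1,0\}. \tag{3.6}$$

The case $b=0$, $a=2/L$ is AdS₃ of radius $L$. There $t-Lp$ is constant, and (3.3) integrates to

$$\gamma(s)=\gamma_0\,e^{s(t_0+Lp_0)/2}\,e^{s(t_0-Lp_0)/2}. \tag{3.7}$$

These are the helices of [2]. Their Cases I, II and III correspond to the two generators being both spacelike, both timelike, or one of each.

### 3.1 Extrema in warped spaces

From now on $b\ne0$. Define

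$$c=a+\eta b,\qquad \beta=-bc .$$

Then $N\xi=c\,\xi$, $\det N=a^2c\neq0$ and $\mu=\frac c2-b\,\xi\otimes\xi$. It follows that

$$\nabla_U\xi=\tfrac c2\,U\times\xi,\qquad \mathrm{Ric}=\text{const}+\beta\,\xi\otimes\xi . \tag{3.8}$$

The metric equals $aB+bc\,B(\xi,\cdot)^2$. For $ac>0$ it is spacelike, timelike or null warped AdS₃, according to whether $\eta=1$, $-1$ or $0$. For instance,

$$ds^2=\ell_2^2\left[-\cosh^2\!x_1\,dx_0^2+dx_1^2+\Lambda^2(dx_2+\sinh x_1\,dx_0)^2\right] \tag{3.9}$$

has $\eta=1$, $c=\Lambda/\ell_2$, $a=1/(\Lambda\ell_2)$ and $\beta=(1-\Lambda^2)/\ell_2^2$.

Introduce the slope of the curve relative to $\xi$, and two abbreviations:

$$u=\langle\xi,t\rangle,\qquad \rho=\tfrac c2-\chi m,\qquad h=m+\tfrac{\chi c}2 .$$

From (2.2) and (3.8), $\dot u=w$ with $w=\mathrm{vol}(\xi,p,t)$, while $\langle p,\xi\rangle$ has derivative $cw/2$. Together with (2.3) and the conservation of $I$, this gives two constants of motion,

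$$q=\langle p,\xi\rangle-\tfrac c2u,\qquad K=k_{\rm FS}^2-\chi\beta u^2 . \tag{3.10}$$

Let $\xi_\perp=\xi-\chi ut$ and $p_\perp=p-\chi mt$ be the parts normal to the curve. Their products are

$$\langle\xi_\perp,\xi_\perp\rangle=\eta-\chi u^2,\qquad \langle\xi_\perp,p_\perp\rangle=q+\rho u,\qquad \langle p_\perp,p_\perp\rangle=-\chi k^2_{\rm FS}.$$

The Gram identity (2.1) for $w^2$ is therefore a closed equation for the slope:

$$\boxed{\;\dot u^2=F(u)=(\eta-\chi u^2)(K+\chi\beta u^2)+\chi(q+\rho u)^2\;} \tag{3.11}$$

We also have $\dot w=\frac12F'(u)$. This follows by differentiation where $w\neq0$, and by continuity in the initial data elsewhere.

The slope controls the regularity of the whole motion. With $k=p\times t$, equations (3.3) read

$$\dot t=k+bu\,\xi\times t,\qquad \dot p=\tfrac c2k+\beta u\,\xi\times t+bu\,\xi\times p,\qquad \dot k=\dot p\times t+p\times\dot t. \tag{3.12}$$

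By (2.1), $\dot k$ is a combination of $t$, $p$ and $\xi$ whose coefficients are built from their scalar products. All these products are polynomials in $u$. Given $u(s)$, the system (3.12) is thus linear, as is $\dot\gamma=\gamma t$. We conclude that *the solution continues analytically along any real or complex path on which $u$ is regular.*

## 4 Trajectories in warped Anti de Sitter space

### 4.1 Elliptic motions

Suppose first that $u$ is not constant. Write $F=f_4u^4+f_2u^2+f_1u+f_0$, where

$$f_4=-\beta,\qquad f_2=\chi(\rho^2+\eta\beta-K),\qquad f_1=2\chi q\rho,\qquad f_0=\eta K+\chi q^2 .$$

If $F$ has a repeated root, then $u$ is an elementary function. Otherwise, for any root $u_1$, the standard inversion formula [15, §20.6] gives

$$u=u_1+\frac{6F'(u_1)}{24\,\wp(s-s_1)-F''(u_1)},\qquad g_2=f_4f_0+\frac{f_2^2}{12},\qquad g_3=\frac{f_4f_2f_0}6-\frac{f_2^3}{216}-\frac{f_4f_1^2}{16}. \tag{4.1}$$

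The possibly complex constant $s_1$ is fixed by $u(0)$ and $w(0)$.

To recover the curve we expand $t$ in the frame $X$, $\xi$, $[X,\xi]$. The definitions give

$$B(X,\xi)=v\equiv q+au,\qquad B(\xi,\xi)=\frac\eta c,\qquad C=a\chi(h^2-K)+bq^2, \tag{4.2}$$

$$B(t,X)=h-bu^2,\qquad B(t,\xi)=\frac uc,\qquad B(t,[X,\xi])=-a\dot u .$$

The vector $[X,\xi]$ is $B$-orthogonal to $X$ and $\xi$. By (3.2) its squared $B$-norm is $a^2D$, where

$$D=cv^2-\eta C .$$

As $v$ is analytic and not constant, the zeros of $D$ are isolated. We choose the origin of $s$ so that $D_0=D(0)\neq0$. Away from these zeros the three vectors form a basis, and solving for the components yields

$$t=\dot\phi\,X+\dot\psi\,\xi-\frac{\dot u}{aD}[X,\xi],\qquad \dot\phi=\frac{uv-\eta(h-bu^2)}{D},\qquad \dot\psi=\frac{cv(h-bu^2)-Cu}{D}. \tag{4.3}$$

We normalize $\phi(0)=\psi(0)=0$. Set

$$g=e^{-\phi X_0}\gamma_0^{-1}\gamma\,e^{-\psi\xi},\qquad \tilde X=e^{\psi\xi}Xe^{-\psi\xi},\qquad Z=[\tilde X,\xi].$$

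Conservation of $J$ gives $\tilde X=g^{-1}X_0g$, and then (4.3) gives $g^{-1}\dot g=-\dot uZ/(aD)$.

The derivative of $\tilde X$ is $[\tilde X,g^{-1}\dot g]$. It is $B$-orthogonal to $Z$, so it lies in the span of $\tilde X$ and $\xi$. Hence $\dot Z$ is parallel to $Z$. Comparing norms, $Z=\sqrt{D/D_0}\,[X_0,\xi]$, so $g$ moves along a one-parameter subgroup. *Every extremum with non-constant slope is therefore*

$$\boxed{\;\gamma(s)=\gamma_0\;e^{\phi X_0}\;e^{\theta[X_0,\xi]}\;e^{\psi\xi},\qquad \theta=-\int_{u(0)}^{u(s)}\sqrt{\frac D{D_0}}\;\frac{du}{aD}\;} \tag{4.4}$$

Here $\theta$ is elementary in $u$, while $\phi$ and $\psi$ are elliptic integrals. No assumption was made on the causal type of $t$, $\xi$ or $J$. The curve is analytic at the zeros of $D$, so (4.4) remains valid beyond them if one passes around them in the complex $s$-plane.

When $\eta C\neq0$ and $F$ has simple roots, the remaining integrals can be absorbed in a compact formula. Choose a row eigenvector and a column eigenvector,

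$$\mathsf l\,J=j\,\mathsf l,\qquad \xi\,\mathsf r=\lambda\,\mathsf r,\qquad j^2=\tfrac14a^2cC,\qquad \lambda^2=\tfrac14a^2\eta .$$

The four choices of signs give four functions $\Psi=\mathsf l\,\gamma\,\mathsf r$. These are the entries of $\gamma$ in fixed complex bases, that is, null coordinates of the embedding space $\mathbb R^{2,2}$. None vanishes identically: otherwise $\mathsf r$ would be a common eigenvector of $X$ and $\xi$, and (3.2) would make $v$ constant.

Let $v_1=4j\lambda/(a^2c)$, so that $D=c(v^2-v_1^2)$. By (3.2), $\mathsf l\gamma[X,\xi]\mathsf r=\frac12a^2c\,(v_1-v)\Psi$. When we insert (4.3) into $\dot\Psi=\mathsf l\gamma t\,\mathsf r$, a factor $v-v_1$ cancels and leaves

$$\frac{\dot\Psi}\Psi=\frac{\frac12a\dot u+E(u)}{v+v_1},\qquad E(u)=\frac{ju}c+\lambda(h-bu^2). \tag{4.5}$$

The right side is an elliptic function, and its poles are easily found. The slope has two poles $s_\pm$ per period cell, with residues $\pm1/\sqrt{bc}$. There (4.5) has simple poles with residues $-\frac12\mp\Delta$, where

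$$\Delta=\frac{\lambda b}{a\sqrt{bc}},\qquad 4\Delta^2=1-\frac ac .$$

Elsewhere $\Psi$ is holomorphic by Section 3.1, so any further pole is simple with positive integer residue. The residues in a cell sum to zero. Hence there is exactly one further pole $s_0$, with residue one. By (4.5) it is the point where $v=-v_1$ and $a\dot u=2E(u)$.

Expanding (4.5) in Weierstrass zeta functions and integrating, we arrive at

$$\boxed{\;\Psi(s)=\Psi_0\,e^{\varkappa s}\,\frac{\sigma(s-s_0)}{\sigma(s-s_+)^{\frac12+\Delta}\;\sigma(s-s_-)^{\frac12-\Delta}}\;} \tag{4.6}$$

The constants $\Psi_0$ and $\varkappa$ are fixed by $\Psi$ and $\dot\Psi$ at $s=0$. Up to sign, the exponent $\Delta$ depends only on the warping and not on the probe.

### 4.2 Helices

By (3.10), $k_{\rm FS}^2$ is constant if and only if $u$ is. None of the curves above is therefore a cylindrical helix, and it remains to treat constant $u$.

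If $\xi_\perp\equiv0$, the curve is an orbit of $\xi$. It is a geodesic, and solves (2.2) with $p=\chi mt$. Otherwise we work near a point where $\xi_\perp\ne0$ and extend the result by analyticity. Since $w=0$, we can write $p=\chi mt+y\,\xi_\perp$. Then

$$\mathcal D_st=y\,\xi\times t,\qquad \mathcal D_s\xi_\perp=-\left(\tfrac c2+\chi uy\right)\xi\times t,\qquad \dot t=(y+bu)\,\xi\times t,$$

and the second shape equation becomes

$$\dot y\,\xi_\perp=(\chi uy^2+\rho y+\beta u)\,\xi\times t . \tag{4.7}$$

There are two possibilities.

- *Non-null $\xi_\perp$.* The vectors $\xi_\perp$ and $\xi\times t$ are independent. Thus (4.7) holds exactly when $y$ is a constant root of
$$\chi uy^2+\rho y+\beta u=0 . \tag{4.8}$$
Since $[\xi,t]=a\,\xi\times t$, the curve is
$$\gamma=\gamma_0\,e^{s(t_0+\omega\xi/a)}\,e^{-s\omega\xi/a},\qquad \omega=y+bu . \tag{4.9}$$
This product form is familiar from magnetic curves [9]. For $y\neq0$ the binormal points along $\xi_\perp$, and
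$$k_{\rm FS}^2=y^2(u^2-\chi\eta),\qquad \tau_{\rm FS}^2=\left(m-\frac{\chi\beta u}{y}\right)^2 .$$
Such a helix exists with a prescribed tangent if and only if $\rho^2\ge4\chi\beta u^2$. In contrast with AdS₃, its torsion is not fixed by the couplings.

- *Null $\xi_\perp$.* Now $\chi=1$, $u^2=\eta$ and $\xi\times t=\varsigma\,\xi_\perp$ with $\varsigma=\pm1$. The vector $\xi_\perp$ keeps the direction of $n=\xi_\perp(0)$, so $t=t_0+f(s)\,n$ and $\xi_\perp=(1-uf)n$. The equations are $\dot f=\varsigma(y+bu)(1-uf)$ and $\dot y=\varsigma(uy^2+\rho y+\beta u)$. Eliminating $y$ leaves a linear equation with constant coefficients,
$$\ddot f=\varsigma(\rho-2\eta b)\,\dot f+u(\beta-b\rho+\eta b^2)(1-uf),\qquad f(0)=0 .$$
Because $[t_0,n]=-\varsigma an$, the curve is
$$\gamma=\gamma_0\exp\left(n\int_0^se^{-\varsigma as'}f(s')\,ds'\right)e^{st_0}. \tag{4.10}$$

*The curves (4.4), (4.9) and (4.10), together with the non-null orbits of $\xi$, exhaust the extrema of (1.1) in warped AdS₃.*

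### 4.3 Asymptotic behaviour

For null $n$ we have $\mathrm{Ric}(n,n)=\beta\langle\xi,n\rangle^2$, so the null convergence condition is $\beta\ge0$. The same constant governs (3.11) at large slope, where $F\sim-\beta u^4$.

If $\beta>0$, then $F(u)\geq0$ confines $u$ to a bounded set. By Section 3.1 the solution exists for all $s$. For AdS₃ this is clear from (3.7).

If $\beta<0$, fix any $m$, $\chi$, $q$ and $K$. Choose $t_0$ with $u(0)$ larger than $1$ and than every real root of $F$. Then $\xi_\perp$ and $\xi\times t$ span the normal plane. We can therefore choose $p_0$ with $\langle p_\perp,\xi_\perp\rangle=q+\rho u$ and $w=\sqrt{F(u)}>0$ at $s=0$. The slope increases monotonically and diverges after the finite length

$$s_\infty=\int_{u(0)}^\infty\frac{du}{\sqrt{F(u)}} .$$

The conditions $w>0$ and $F>0$ on $[u(0),\infty)$ are open in the initial data. Moreover, (3.4) and (4.2) give

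$$B(J,\gamma\,\xi\,\gamma^{-1})=q+au ,$$

so the curve leaves every compact set as $s\to s_\infty$.

We have shown that *all extrema are complete if and only if $\beta\geq0$. For $\beta<0$, every $m$ and either $\chi$, an open set of probes reaches infinity in finite arc length.* This is an effect of spin, since the geodesics are given by (4.9) with $\omega=bu$ and are always complete.

When $u$ has a real period $T$ and $\eta C\ne0$, equation (4.5) shows that each $\Psi$ is multiplied by a constant under $s\to s+T$. The curve is bounded in $SL(2,\mathbb R)$ exactly when the four multipliers have modulus one. This is automatic if $j$ and $\lambda$ are both imaginary, because (4.5) then gives $|\Psi|^2\propto|v+v_1|$. Such curves generalize Case II of [2], with a radius that now oscillates.

These results also apply in four dimensions. By the Gauss and Codazzi equations, an MPD solution in a totally geodesic hypersurface solves the ambient MPD equations. The equator of the near-horizon geometry of an extremal Kerr black hole of mass $M$ [16] is totally geodesic, and its metric is (3.9) with $\ell_2=M$ and $\Lambda=2$. We thus obtain all its equatorial MP motions with spin normal to the equator. They include runaways, since $\beta=-3/M^2$.

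## 5 Chaotic extrema in squashed AdS₃

We now break the symmetry generated by $\xi$. Take an oriented orthonormal frame $e_0,e_1,e_2$, with $e_0$ timelike, and let

$$N=\mathrm{diag}(c,\;a+\delta,\;a-\delta),\qquad a=c+b,\qquad b=-\frac{\chi\varepsilon^2}{c}. \tag{5.1}$$

Denote the entries by $n_i$. The metric is $-\varpi_0^2/(n_1n_2)+\varpi_1^2/(n_0n_2)+\varpi_2^2/(n_0n_1)$ for fixed left-invariant forms $\varpi_i$. It tends to AdS₃ of radius $2/c$ as $\varepsilon,\delta\to0$. At $\delta=0$ it is timelike warped, with $\xi=e_0$, $\eta=-1$ and $\beta=\chi\varepsilon^2$. We fix $c>0$, $\chi$ and $m$, and assume that $\rho\neq0$.

Consider the flow (3.3) on pairs $(t,p)$ with the given $\chi$ and $m$. Write $t^1+it^2=\sqrt{u^2+\chi}\,e^{i\alpha}$. Where $u^2+\chi>0$, the functions $(u,w,q,\alpha)$ are coordinates on this four-dimensional space. For every $\delta$, the flow preserves the level sets of $C$.

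At $\delta=0$ the slope obeys (3.11). The component of $\dot t$ along $\partial_\alpha t=\xi\times t$ gives

$$\dot\alpha=bu-\chi\,\frac{q+\rho u}{u^2+\chi}. \tag{5.2}$$

### 5.1 Unstable helices

For a real parameter $z\ne0$, define

$$r=\frac{\rho z}{1+z^2},\qquad R=\sqrt{1+z^{-2}},\qquad \kappa=\frac r{cz}=\frac\rho c\left(1-R^{-2}\right).$$

We take $R>2$ for spacelike probes and $1<R<2$ for timelike ones, and we require $\kappa\ne\pm1$.

The values $u_*=r/\varepsilon$ and $y=-\chi\varepsilon z$ solve (4.8) exactly. The corresponding helix has

$$\varepsilon q=-\frac{r^2}z+\chi z\varepsilon^2,\qquad K=r^2(z^2-1)+\chi z^2\varepsilon^2 .$$

With these constants and $x=u/u_*$, equations (3.11) and (5.2) become

$$\dot x^2=\chi r^2(x-1)^2\left[R^2-(x+1)^2+O(\varepsilon^2)\right], \tag{5.3}$$

$$\dot\alpha=-\chi\varepsilon z\left[\Omega(x)+O(\varepsilon^2)\right],\qquad \Omega(x)=\kappa x+\frac{R^2x+1-R^2}{x^2}. \tag{5.4}$$

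For small $\varepsilon$, our choice of $R$ makes $x=1$ a saddle. It has a homoclinic loop which turns, at $s=0$, near $x=R-1$. The loop stays away from $x=0$, and along it $|x-1|$ decays exponentially in $|s|$, uniformly in $\varepsilon$.

On the helix $\dot\alpha=\omega$, which is nonzero because $\Omega(1)=1+\kappa$. The helix is thus a periodic orbit $\Gamma$ of the flow. Rotating the loop in $\alpha$ gives a cylinder of orbits homoclinic to $\Gamma$.

We must check that the level set $\Sigma$ of $C$ containing this cylinder is smooth. Differentiating $w^2=F$ and (4.2) gives

$$(\eta-\chi u^2)\,dK=2w\,dw-F'\,du-2\chi(q+\rho u)\,dq,\qquad dC=-a\chi\,dK+2bq\,dq .$$

On the loop $(w,F')\neq(0,0)$, so $dC$ and $dq$ are independent. On $\Gamma$ we have $dC=2(ay+bq)\,dq$, and

$$ay+bq=-\chi\varepsilon cz\,(1-\kappa^2)+O(\varepsilon^3)\neq0 .$$

Hence $\Sigma$ is smooth near the closed cylinder.

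Restricted to $\Sigma$, both $dq$ and $dK$ vanish along $\Gamma$. The linearized motion transverse to $\Gamma$ therefore has the real exponents $\pm\sqrt{F''(u_*)/2}$, and $\Gamma$ is hyperbolic in $\Sigma$. Finally, $I=\text{const}-\chi K$ and $q\ne0$. So $dI|_\Sigma$ vanishes on $\Gamma$ and nowhere else on the cylinder.

### 5.2 Splitting of the separatrix

For $\delta\neq0$, the right side of (3.5) is a Vandermonde determinant:

$$\dot I=4\delta\,(b^2-\delta^2)\,W(u)\sin2\alpha,\qquad W(u)=u(u^2+\chi).$$

To remove the oscillation along $\Gamma$, put $\tilde I=I+2\delta b^2\,W(u_*)\cos(2\alpha)/\omega$. Then

$$\frac{d\tilde I}{ds}=\delta\,\mathcal G+O(\delta^2),\qquad \mathcal G=4b^2\left[W(u)-W(u_*)\frac{\dot\alpha}\omega\right]\sin2\alpha, \tag{5.5}$$

where $\dot\alpha$ stands for (5.2). Note that $\mathcal G=0$ on $\Gamma$.

The hyperbolic orbit persists for small $\delta$. Its unstable and stable manifolds cross the section $w=0$, near the turning point, in two graphs over the angle $\alpha_0$. By Appendix A, their separation is given to first order by the integral of $\mathcal G$ along the loop. Since $u(s)$ is even and $\alpha(s)-\alpha_0$ is odd,

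$$\tilde I^{\,\rm u}-\tilde I^{\,\rm s}=4\delta b^2A\sin2\alpha_0+O(\delta^2),\qquad A=\int_{-\infty}^\infty\left[W(u)-W(u_*)\frac{\dot\alpha}\omega\right]\cos2(\alpha-\alpha_0)\,ds. \tag{5.6}$$

It remains to prove that $A\neq0$. As $\varepsilon\to0$, equation (5.4) gives $\alpha-\alpha_0\to0$ pointwise. The integrand divided by $u_*^3$ is bounded by a fixed multiple of $|x-1|$. By dominated convergence,

$$(1+\kappa)\frac A{u_*^3}\;\longrightarrow\;A_0=\int_{-\infty}^\infty\left[(1+\kappa)x^3-\Omega(x)\right]ds .$$

At $\varepsilon=0$, equation (5.3) supplies two total derivatives,

$$\frac d{ds}\frac{\dot x}x=-\chi r^2\left[x^2+\kappa x-\Omega(x)\right],\qquad \ddot x=-\chi r^2\left[2(x^3-x)-R^2(x-1)\right].$$

Both integrate to zero. They reduce the integrand of $A_0$ to $(x-1)\left[\frac12(1+\kappa)R^2-x\right]$. Changing variable from $s$ to $x$, we find

$$A_0=\frac{2\chi}{|r|}\left\{\left[1+\tfrac12(1+\kappa)R^2\right]\Theta(R)-\sqrt{|R^2-4|}\right\}, \tag{5.7}$$

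where $\Theta=\arccos(2/R)$ for $\chi=1$ and $\Theta=\operatorname{arccosh}(2/R)$ for $\chi=-1$.

The square bracket is a polynomial in $R$, whereas $\Theta$ is transcendental. Hence $A_0$ is not identically zero, and its zeros are isolated. We choose $R$ away from them, and then fix any sufficiently small $\varepsilon>0$. This gives $A\neq0$.

For all sufficiently small $\delta\ne0$, the separation (5.6) now has simple zeros, so the two manifolds intersect transversally. We apply the Smale–Birkhoff theorem [17, Ch. III]. It states that if a surface diffeomorphism has a hyperbolic fixed point with a transverse homoclinic point, then some iterate has a compact invariant set on which it is conjugate to a full shift. In particular the topological entropy is positive, and every real-analytic first integral on a connected neighbourhood of that set is constant.

The only restriction on the couplings was $\rho\neq0$, which an arbitrarily small change of $c$ achieves. We conclude that *for every $L$, every $\mathfrak m/\mathfrak s$ and either $\chi$, there are left-invariant metrics arbitrarily close to AdS₃ of radius $L$ for which the flow of $(t,p)$ has a horseshoe on a level set of $C$.*

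## 6 Conclusions and discussion

We have extended the construction of extremal curves from AdS₃ to all warped AdS₃ spaces, answering the question raised in [2]. Among left-invariant metrics on $SL(2,\mathbb R)$, those of the form (3.6) are exactly the ones for which $\langle p,p\rangle+\mathrm{Ric}(t,t)$ is conserved. Their extrema are organized by the quartic (3.11):

- Constant slope gives the helices (4.9), the null-curvature curves (4.10) and the orbits of $\xi$.
- Bounded, varying slope gives complete curves (4.4). Their curvature is periodic, or else tends to the value set by a multiple root of $F$.
- Unbounded slope gives curves (4.4) that reach infinity in finite arc length. They occur precisely when the null convergence condition fails, as it does for the stretched geometries underlying the black holes of [6].

A small triaxial squashing can destroy this structure and make the motion chaotic. Spin is again responsible, since the geodesic equation $\dot t=Nt\times t$ of the same metrics is an integrable Euler top.

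Some limitations should be kept in mind. The proof of chaos gives no explicit bounds on $\varepsilon$ and $\delta$, and the chaotic probes have boosts of order $1/\varepsilon$. The runaways are a property of the MP equations, and we make no claim that the pole-dipole approximation describes a real body all along them. Finally, a holographic application needs a rule that selects one extremum for given boundary data. Formulas (4.4) and (4.6) make the candidates explicit, but we have not addressed that choice.

## Appendix A. The separation formula

We derive the form of Melnikov's formula [13] used in (5.6). Since $dC\neq0$ near the closed homoclinic cylinder, the perturbed level sets can be identified there with $\Sigma$, smoothly in $\delta$. We then have vector fields $\mathcal V_\delta$ and functions $\tilde I_\delta$ on a fixed three-manifold, satisfying

$$\mathcal V_\delta\tilde I_\delta=\delta\,\mathcal G+O(\delta^2),\qquad d\tilde I_0|_\Gamma=0,\qquad \mathcal G|_\Gamma=0 .$$

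Differentiate the first relation with respect to $\delta$ and restrict it to $\Gamma$. This shows that $\partial_\delta\tilde I|_{\delta=0}$ takes a constant value $I_1$ on $\Gamma$.

Near the turning point $d\tilde I_0\ne0$, so $(\tilde I,\alpha)$ are coordinates on the section. Let $\mathsf x^{\rm u}_\delta(s)$ and $\mathsf x^{\rm s}_\delta(s)$ be the orbits in the unstable and stable manifolds that cross it at $s=0$ with angle $\alpha_0$. They depend smoothly on $\delta$ and $\alpha_0$, and reduce to the loop $\mathsf x_0(s)$ at $\delta=0$. For either orbit, define

$$\mathcal Z(s)=\partial_\delta\big[\tilde I_\delta(\mathsf x_\delta(s))\big]_{\delta=0}=(\partial_\delta\tilde I)(\mathsf x_0(s))+d\tilde I_0\big(\partial_\delta\mathsf x(s)\big).$$

Then $\dot{\mathcal Z}=\mathcal G(\mathsf x_0(s))$.

As the orbit approaches $\Gamma$, the variation $\partial_\delta\mathsf x$ grows at most linearly, through the change of period, while $d\tilde I_0$ decays exponentially. Hence $\mathcal Z^{\rm u}(-\infty)=\mathcal Z^{\rm s}(+\infty)=I_1$, and

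$$\mathcal Z^{\rm u}(0)-\mathcal Z^{\rm s}(0)=\int_{-\infty}^{\infty}\mathcal G(\mathsf x_0(s))\,ds .$$

This is (5.6). By smooth dependence, the remainder and its $\alpha_0$-derivative are both $O(\delta^2)$. Simple zeros of the leading term therefore give transverse intersections.
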